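\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\degl}{\deg_L}

\begin{document}

\title{Hoppe's stability criterion by a telescoping argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalised Hoppe criterion of Jardim, Menet, Prata and S\'a Earp tests the stability of a holomorphic bundle by the sections of its twisted exterior powers. We prove it without using determinants of subsheaves, reflexive hulls or the local structure of torsion-free sheaves. Both implications come from one observation: along a flag spanned by rational sections, a certain sequence of integers is non-decreasing, and it begins and ends at zero. No assumption on the Picard group is needed.

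As an application, we give a direct proof that instanton monad bundles over cyclic Fano $3$-folds of index at least two are stable `at infinity', and we show that this can fail in index one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the \emph{generalised Hoppe criterion}, the main theorem of \cite{JMPS}. Its original motivation lies in gauge theory. A bundle over a Fano $3$-fold is \emph{asymptotically stable} if it restricts to a stable bundle on a chosen anticanonical $K3$ surface, and such bundles give rise to $\mathrm{G}_2$-instantons over asymptotically cylindrical $7$-manifolds \cite{SaEarp}. The surfaces involved often have Picard rank greater than one, so one needs a test for stability in that generality. Further applications of the criterion appear in \cite{MNS,LaraSaEarp}.

The test goes back to Hoppe \cite[Lemma 2.6]{Hoppe}, who worked over projective space; see also \cite{Brenner}. Versions for Calabi--Yau $3$-folds of higher Picard rank were given in \cite{Anderson} and \cite[\S 2.1.1]{AGLO}, and the statement for all varieties with $\Pic X\simeq\Z^\ell$ is \cite[Theorem 3]{JMPS}. All the proofs known to us rest on the same construction, which is also the one used in recent work such as \cite{Langer}. A subsheaf $F\subset G$ of rank $s$ has a determinant line bundle $(\wedge^sF)^{**}$, of the same degree as $F$, which embeds in $\wedge^sG$. Since $F$ need not be locally free, this is a theorem about torsion-free and reflexive sheaves, and it carries the whole content of the direct implication. The converse is then proved by a separate argument.

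We dispense with that construction. A basis $v_1,\dots,v_r$ of rational sections of $G$ spans a flag of subsheaves $G_i$, and each product $v_1\wedge\dots\wedge v_i$ has a divisor $\Delta_i$ of zeros and poles. Taking the coefficient of $v_i$ gives an inclusion
$$
G_i/G_{i-1}\hookrightarrow\OO_X(\Delta_i-\Delta_{i-1}),
$$
hence an inequality of degrees. These $r$ inequalities add up to $\deg G\le\deg G$, so all of them are equalities, and $\deg G_i=\deg\Delta_i$. Both halves of the criterion are read off from this identity.

The objects in the argument are classical. Flags spanned by rational sections are a standard device on curves \cite{Atiyah}, and divisors of rational sections underlie Sawin's elementary proof of the splitting theorem on $\pp^1$ \cite{Sawin}. The identity itself is the geometric form of the expression for the height of a subspace in Pl\"ucker coordinates \cite{Schmidt}. Our proof of it is modelled on the Gram--Schmidt computation of the covolume of a lattice; for the analogy between lattices and bundles, see \cite{Grayson}. What we have not found in the literature is the derivation of Hoppe's criterion from the telescoping inequalities.

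\subsection*{Outline}
\emph{Section \ref{sec: criterion}} contains the complete proof of the criterion, followed by a comparison with the usual one. \emph{Section \ref{sec: Fano}} is an application: it gives a direct proof of the asymptotic stability of instanton monad bundles \cite[Proposition 11]{JMPS} in index at least two, and a counterexample in index one.

\section{The criterion via rational flags}
\label{sec: criterion}

Throughout this Section, $X$ is a nonsingular complex projective variety of dimension $n\geq1$, polarised by an ample line bundle $L$. By GAGA we may regard holomorphic bundles and coherent sheaves on $X$ as algebraic. For a coherent sheaf $F$ and a divisor $B$, we write $F(B):=F\otimes\OO_X(B)$ and
$$
\degl F:=c_1(F)\cdot L^{n-1},\qquad
\delta_L(B):=B\cdot L^{n-1}.
$$
If $\rk F>0$, its \emph{slope} is $\mu_L(F):=\degl F/\rk F$. A bundle $G$ is \emph{(semi)stable} when
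$$
\mu_L(F)\underset{(\leq)}{<}\mu_L(G)
$$
for all coherent subsheaves $F\subset G$ with $0<\rk F<\rk G$ and $G/F$ torsion-free. Inequalities in parentheses always refer to semistability.

Only three basic properties of the degree will be used:
\begin{itemize}
\item[(a)] it is additive in short exact sequences;
\item[(b)] a vector bundle has the same degree as its top exterior power;
\item[(c)] a nonzero coherent subsheaf $N\subset\OO_X(B)$ satisfies $\degl N\le\delta_L(B)$.
\end{itemize}
The first two are formal properties of $c_1$. For the third, $N=\mathcal{I}_Y(B)$ for some closed subscheme $Y\neq X$. Thus $c_1(N)=B-Y'$, where $Y'\ge0$ is the divisorial part of $Y$, and $\delta_L(Y')\geq0$ because $L$ is ample.

\subsection{Degrees along a rational flag}

Recall that $\OO_X(B)$ is the line bundle whose sections over an open set $U$ are zero and the rational functions $a$ with $\dv a+B\ge0$ on $U$ \cite[II.6]{Hartshorne}. The same description applies, coordinate by coordinate, to any vector bundle $E$. Given a nonzero rational section $\omega$ of $E$, let $\dv\omega$ be the divisor whose coefficient along a prime divisor $P$ is the least order along $P$ of the coordinates of $\omega$, in a frame defined near a general point of $P$. This does not depend on the frame, since transition matrices and their inverses are regular. Then $\dv(a\omega)=\dv a+\dv\omega$, and
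\begin{equation}\label{eq: sections}
\omega\in H^0(U,E(B))
\quad\Longleftrightarrow\quad
\dv\omega+B\ge0\ \text{ on } U.
\end{equation}

Now let $G\to X$ be a bundle of rank $r$, and let $v_1,\dots,v_r$ be any basis of its rational sections over the function field $\C(X)$. For $0\le i\le r$, set
$$
\omega_i:=v_1\wedge\dots\wedge v_i
\qquad\text{and}\qquad
\Delta_i:=\dv\omega_i,
$$
so that $\omega_0=1$ and $\Delta_0=0$. By \eqref{eq: sections},
\begin{equation}\label{eq: omega}
0\neq\omega_i\in H^0\big(X,(\wedge^iG)(-\Delta_i)\big).
\end{equation}
Let $G_i\subset G$ be the subsheaf of sections which lie in the $\C(X)$-span of $v_1,\dots,v_i$. It has rank $i$. Being the kernel of the map $G\to(\wedge^{i+1}G)(-\Delta_i)$ given by wedging with $\omega_i$, it is coherent and has torsion-free quotient.

\begin{lemma}\label{lem: flag}
For every $i$, one has $\degl G_i=\delta_L(\Delta_i)$.
\end{lemma}

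\begin{proof}
Let $i\geq1$, and let $f=a_1v_1+\dots+a_iv_i$ be a section of $G_i$ over an open set $U$. By \eqref{eq: omega},
$$
a_i\,\omega_i=\omega_{i-1}\wedge f\in H^0\big(U,(\wedge^iG)(-\Delta_{i-1})\big).
$$
By \eqref{eq: sections}, this says that $a_i$ is a section of $\OO_X(\Delta_i-\Delta_{i-1})$ over $U$. So $f\mapsto a_i$ embeds the rank one sheaf $G_i/G_{i-1}$ in that line bundle, and (a) and (c) give
$$
\degl G_i-\degl G_{i-1}\le\delta_L(\Delta_i)-\delta_L(\Delta_{i-1}).
$$
The sequence $\delta_L(\Delta_i)-\degl G_i$ is therefore non-decreasing. It is zero at $i=0$. It is also zero at $i=r$, by (b), because $\Delta_r$ is the divisor of a rational section of the line bundle $\wedge^rG$. Hence it vanishes identically.
\end{proof}

\subsection{The generalised Hoppe criterion}

The following is \cite[Theorem 3]{JMPS}, without the hypothesis $\Pic X\simeq\Z^\ell$.

\begin{theorem}[Generalised Hoppe criterion]\label{thm: GHC}
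Let $G\to X$ be a holomorphic vector bundle of rank $r\ge2$.
\begin{itemize}
\item[(i)] Suppose that $H^0(X,(\wedge^sG)(B))=0$ whenever $1\le s\le r-1$ and the divisor $B$ satisfies
$$
\delta_L(B)\underset{(<)}{\leq}-s\mu_L(G).
$$
Then $G$ is (semi)stable.
\item[(ii)] If $G$ is (semi)stable, then $H^0(X,G(B))=0$ whenever
$$
\delta_L(B)\underset{(<)}{\leq}-\mu_L(G).
$$
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $F\subset G$ have rank $0<s<r$ and torsion-free quotient. Choose the basis so that $v_1,\dots,v_s$ span the rational sections of $F$. Then $G_s/F$ is a torsion subsheaf of $G/F$, so $F=G_s$. By \eqref{eq: omega}, the divisor $-\Delta_s$ cannot satisfy the inequality in the hypothesis. Thus Lemma \ref{lem: flag} gives
$$
\degl F=\delta_L(\Delta_s)\underset{(\leq)}{<}s\mu_L(G).
$$

(ii) Given a nonzero section of $G(B)$, take it as the first vector $v_1$ of the basis. Then $\Delta_1+B\ge0$ by \eqref{eq: sections}, so Lemma \ref{lem: flag} and (semi)stability give
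\[
\delta_L(B)\ge-\delta_L(\Delta_1)=-\degl G_1\underset{(\geq)}{>}-\mu_L(G).\qedhere
\]
\end{proof}

The same lines yield the familiar Pl\"ucker refinement, which is an equivalence in every rank. Call a section of $(\wedge^sG)(B)$ \emph{decomposable} if it is a product of $s$ rational sections of $G$.

\begin{corollary}\label{cor: iff}
The bundle $G$ is (semi)stable if and only if none of the bundles $(\wedge^sG)(B)$ in Theorem \ref{thm: GHC}(i) has a nonzero decomposable global section. In particular, the condition in (i) is necessary and sufficient for $r=2$ and $r=3$.
\end{corollary}

\begin{proof}
The proof of (i) involves only the decomposable section $\omega_s$. Conversely, a nonzero decomposable section of $(\wedge^sG)(B)$ equals $\omega_s$ for some basis, and the proof of (ii) applies with $\Delta_s$, $G_s$ and $s\mu_L(G)$ in place of $\Delta_1$, $G_1$ and $\mu_L(G)$. For $s=1$ and $s=r-1$, all sections are decomposable.
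\end{proof}

\begin{remark}[Comparison with the usual proof]
Written out in full, the determinant argument has the following steps; see \cite[Chapter II, \S1]{OSS} for the sheaf theory involved.
\begin{itemize}
\item[(1)] A torsion-free sheaf $F$ is locally free off a subset of codimension at least two.
\item[(2)] The sheaf $\wedge^sF$, which may have torsion, is replaced by its double dual. This is reflexive of rank one, and such sheaves are invertible.
\item[(3)] The resulting line bundle represents $c_1(F)$, and it inherits a nonzero map to $\wedge^sG$.
\item[(4)] For the converse, one saturates the image of $\OO_X(-B)\to G$ and compares degrees by (c).
\end{itemize}
The proof above shows that the inequality (c), which is needed for step (4) in any case, makes steps (1)--(3) unnecessary. The only sheaf of which we take exterior powers is $G$ itself, and the only local algebra is that contained in the description of $\OO_X(B)$ by rational functions. This is the sense in which the proof is simpler. If steps (1)--(3) are quoted as known, the usual deduction also takes just a few lines, and the section it produces is, a posteriori, our $\omega_s$.
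\end{remark}

\section{Asymptotic stability of instanton monad bundles}
\label{sec: Fano}

Let now $X$ be a nonsingular Fano $3$-fold which is \emph{cyclic}, meaning that $\Pic X\simeq\Z$. Denote by $\OO_X(1)$ the ample generator, by $h$ its class and by $d$ the \emph{index}, so that $-K_X=dh$. An \emph{instanton monad} is a complex
\begin{equation}\label{eq: monad}
\OO_X(-1)^{\oplus c}\overset{\alpha}{\longrightarrow}\OO_X^{\oplus 2c+2}\overset{\beta}{\longrightarrow}\OO_X(1)^{\oplus c},
\qquad c\ge1,
\end{equation}
with $\alpha$ injective and $\beta$ surjective on every fibre. Its cohomology $E:=\ker\beta/\im\alpha$ is a rank $2$ bundle with trivial determinant and total Chern class $(1-h^2)^{-c}$. In particular, $E\simeq E^*$ and $c_2(E)=c\,h^2\neq0$.

In \cite[Proposition 11]{JMPS}, the asymptotic stability of $E$ is derived from Jardim's theorem that $E$ is stable over $X$ \cite{Jardim}, together with a computation of intermediate cohomology. The following argument does not need that theorem.

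\begin{proposition}\label{prop: instanton}
Suppose that $d\ge2$, and let $D\in|-K_X|$ be a nonsingular cyclic surface. Then $E|_D$ is stable.
\end{proposition}

\begin{proof}
If not, Theorem \ref{thm: GHC} gives a nonzero section of $E|_D(B)$, for a divisor $B$ on $D$ of degree at most zero. Since $D$ is cyclic, $\OO_D(-B)$ is trivial or ample, so it has a nonzero section by Riemann--Roch on the $K3$ surface $D$. Multiplying the two sections and using $E\simeq E^*$, we obtain a nonzero map $E|_D\to\OO_D$.

By Kodaira vanishing, $\operatorname{Ext}^1(\OO_D(1),\OO_D)=H^1(\OO_D(-1))=0$. Hence the composite $(\ker\beta)|_D\to E|_D\to\OO_D$ extends to $\OO_D^{\oplus2c+2}$. The extension is a constant row vector $w\ne0$, with $w\alpha=0$ on $D$. The entries of $w\alpha$ are then sections of $\OO_X(1)$ vanishing on $D$, and they are zero because $d\geq2$. So $w$ induces a map $\psi:E\to\OO_X$.

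As $c_2(E)\ne0$, the map $\psi$ vanishes somewhere. Its zero locus is locally cut out by two equations in a $3$-fold, so it contains an integral projective curve $C$. Over $C$, the map $w$ kills $\ker\beta$, hence it factors through a map $\OO_C(1)^{\oplus c}\to\OO_C$. Such a map is zero by ampleness, which contradicts $w\ne0$.
\end{proof}

\begin{remark}
The hypothesis $d\geq2$ is absent from \cite[Proposition 11]{JMPS}, but it cannot be omitted. Let $X\subset\pp^4$ be a nonsingular quartic, so that $d=1$, and let $D$ be a nonsingular hyperplane section. By the Noether--Lefschetz theorem, $D$ is cyclic for a very general such pair. Choose coordinates in which $D=X\cap\{x_0=0\}$ and $[0:0:0:0:1]\notin X$, and take the monad of \cite[\S3.1]{JMPS}:
$$
\alpha=(x_3,\,x_2,\,-x_1,\,-x_0)^t,\qquad \beta=(x_0,\,x_1,\,x_2,\,x_3).
$$
The constant vector $(1,0,0,0)^t$ lies in $\ker\beta$ over $D$. Its image in $H^0(D,E|_D)$ is nonzero, because $H^0(\OO_D(-1))=0$. By Theorem \ref{thm: GHC}(ii), $E|_D$ is not stable.

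The step of the argument in \cite{JMPS} which breaks down is the vanishing of $H^1((\ker\beta)(-d))$: for $d=1$, this group has dimension $c$. The generalised Hoppe criterion is not affected.
\end{remark}

\end{document}
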